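\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Uniqueness of the limit cycle of the Andronov--Witt system, with application to the entrainment of the classical and nonsmooth van der Pol oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Averaging reduces the forced oscillator $\ddot u+\eps(|u|^p-1)\dot u+(1+a\eps)u=\eps\lambda\sin t$ to the Andronov--Witt system $\dot z=(1-|z|^p+ia)z+\mu$. In the classical case $p=2$ and in the nonsmooth case $p=1$ we prove that, for all values of the parameters, this system has at most one periodic orbit, which is hyperbolic and attracting. We also describe where the orbit exists. For $p=2$ the saddle connections form a single arc in the parameter plane, so the bifurcation diagram of Cartwright, Gillies, Holmes and Rand is complete. As an application we find, for small $\eps$ and away from the bifurcation curves, the asymptotic behavior of every solution of both oscillators.
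\end{abstract}

\section{Introduction}

This paper describes the behavior as $t\to+\infty$ of all solutions of the equation
\begin{equation}\label{vp}
\ddot u+\eps(|u|^p-1)\dot u+(1+a\eps)u=\eps\lambda\sin t,\qquad p\in\{1,2\},
\end{equation}
in which $\eps>0$ is small, $a$ is the detuning and $\lambda>0$ measures the force. The central object is the averaged system
\begin{equation}\label{aw}
\dot z=X(z):=(1-|z|^p+ia)z+\mu,\qquad z\in\mathbb C.
\end{equation}
Here $\mu=\lambda/A_p$, where $A_1=3\pi/4$ and $A_2=2$ are the amplitudes of the free oscillations.

The equilibria of (\ref{aw}), that is, the resonance curves of (\ref{vp}), were studied by Andronov and Witt \cite{AW} for $p=2$ and by Buic\u a, Llibre and Makarenkov \cite{BLM} for $p=1$. Their meaning is given by the second Bogolyubov theorem, extended in \cite{BLM} to a class of Lipschitz systems: \emph{a nondegenerate equilibrium of the averaged system generates a $2\pi$--periodic solution, which is asymptotically stable when the equilibrium is a sink.}

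This information is local, whereas the physical question is global. Equation (\ref{vp}) models a triode generator receiving an external signal \cite{vdP}, and one asks whether the generator locks to the signal from every initial state. The competing regime consists of beats, which correspond to periodic orbits of (\ref{aw}). The resonance curves do not tell how many such regimes there are, nor whether one of them coexists with a stable locked state.

For $p=2$ the global phase portraits were investigated by Cartwright \cite{Car} and Gillies \cite{Gil}. Holmes and Rand \cite{HR} proved that the saddle connections postulated by these authors do occur. The resulting diagram, with at most one limit cycle and one curve of saddle connections, has become a textbook example \cite[\S2.1]{GH}. However, local bifurcation theory and the Poincar\'e--Bendixson theorem do not exclude further pairs of cycles or further curves of connections, and we know of no proof that these are absent. For $p=1$ we know of no result on the number of cycles.

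In Section~2 we prove that (\ref{aw}) never has more than one periodic orbit (Theorem~\ref{th1}). Its existence is decided by an explicit inequality outside the closure of a curvilinear triangle of parameters, and Theorem~\ref{th2} treats that triangle. In Section~3 we return to equation (\ref{vp}).

Several of our tools are classical. Counting contacts with straight lines comes from the theory of quadratic systems \cite{Cop}. For $p=2$ system (\ref{aw}) is cubic with degenerate infinity, a class related to Abel equations \cite{GP}. The first half of Lemma~\ref{p2} is a form of the sign criterion for such equations \cite{GL}, combined with the half--period symmetry used for rigid systems \cite[\S2.1]{Gas}. Part (B) of Lemma~\ref{lien} is a version of Zhang's criterion \cite{Zh}, and part (A) uses an auxiliary function in the spirit of Cherkas \cite{Che}. The main new steps are two reductions of (\ref{aw}) to Li\'enard equations, obtained by viewing the flow from the origin for $p=1$ and from the sink for $p=2$, and an identity which fixes the sign of a Melnikov integral.

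\section{Main results}

For $a=0$ system (\ref{aw}) is a gradient system, and complex conjugation changes the sign of $a$. We therefore assume $a,\mu>0$. Write $z=x+iy=re^{i\theta}$, $z\wedge w={\rm Im}(\bar zw)$ and $h=1-r^p$. The field $X$ is $C^1$, it is analytic off the origin, and
\begin{equation}\label{polar}
\dot r=rh+\mu\cos\theta,\qquad \dot\theta=a-\frac{\mu}{r}\sin\theta .
\end{equation}
Its divergence is
\[
D=(p+2)(h-h_*),\qquad h_*=\frac{p}{p+2},
\]
which is positive exactly for $r<r_*:=(2/(p+2))^{1/p}$. We put
\[
n_*=h_*^2+a^2,\qquad \mu_H(a)=r_*\sqrt{n_*}.
\]

The equilibria are the points $z=\mu(-h+ia)/(h^2+a^2)$ for which
\[
\Lambda(r):=r^2(h^2+a^2)=\mu^2 .
\]
We number them $z_0,z_1,\dots$ by increasing modulus, and denote by $r_j,\theta_j,h_j$ the corresponding values of $r,\theta,h$. They lie in the half--plane $y>0$, and $\theta_j$ decreases with $j$. At an equilibrium
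\begin{equation}\label{det}
\det X'=h^2+a^2-phr^p=(p+1)h^2-ph+a^2=\frac{\Lambda'(r)}{2r}.
\end{equation}
Hence $\Lambda$ is strictly increasing if $a\ge a_c:=p/(2\sqrt{p+1})$. If $a<a_c$, it has a local maximum $\mu_+(a)^2$, followed by a local minimum $\mu_-(a)^2$ attained at some $r>r_*$. For $\mu_-<\mu<\mu_+$ there are three equilibria, $z_1$ is a saddle and $z_2$ is a sink.

The function (\ref{det}) is strictly decreasing on $(0,r_*]$, and $\Lambda(r_*)=\mu_H^2$. Consequently, if $\mu<\mu_H$, then $z_0$ is a source and all other equilibria lie in $r>r_*$.

\begin{theorem}\label{th1}
Let $p\in\{1,2\}$ and $a,\mu>0$.
\begin{itemize}
\item[(a)] System (\ref{aw}) has at most one periodic orbit. This orbit is hyperbolic, attracting and convex, and $z_0$ is the only equilibrium inside it.
\item[(b)] If $\mu\ge\mu_H(a)$, there is no periodic orbit.
\item[(c)] If $\mu<\mu_H(a)$ and $z_0$ is the only equilibrium, then the periodic orbit exists and attracts every orbit except $z_0$.
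\end{itemize}
\end{theorem}

The proof consists in showing that every periodic orbit $\gamma$ satisfies
\[
\chi(\gamma):=\oint_\gamma D\,dt<0 .
\]
This number is the logarithm of the multiplier of $\gamma$. It is therefore unchanged by smooth changes of coordinates and by changes of time which preserve its direction.

By a \emph{contour} we mean a periodic orbit, or a homoclinic loop of a hyperbolic saddle together with that saddle. The open region bounded by a contour $\gamma$ is denoted by $G$. A \emph{contact} of a straight line is a point of the line at which the normal component of $X$ vanishes.

\begin{lemma}\label{conv}
A line has at most two contacts. For every contour the following hold.
\begin{itemize}
\item[(i)] $G$ is convex and contains exactly one equilibrium.
\item[(ii)] A line which meets $\overline G$ has a contact in $\overline G$.
\item[(iii)] If $z_j\notin\overline G$, then the line through $0$ and $z_j$ misses $\overline G$. If $0\notin\overline G$, then $\overline G\subset\{y>0\}$.
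\end{itemize}
\end{lemma}

\begin{proof}
On the line $z=e^{i\alpha}(d+i\tau)$, $d\ge0$, the normal component of $X$ is $d\,h-a\tau+\mu\cos\alpha$. It is strictly concave in $\tau$ if $d>0$, and affine and nonconstant if $d=0$. So there are at most two contacts, and exactly one if $d=0$.

If $G$ were not convex, some line would contain an exterior point between two points of $G$. After a small translation this line is transversal to $\gamma$ and misses the saddle, and it crosses $\gamma$ at least four times. Since $G$ always lies on the same side of the oriented curve $\gamma$, the normal component has opposite signs at consecutive crossings. This gives three contacts, which is impossible.

A line meeting $\overline G$ passes through the saddle of $\gamma$, or is tangent to $\gamma$, or cuts a chord whose ends are crossed in opposite directions. This proves (ii). Statement (iii) follows, because the only contact of the line through $0$ and $z_j$ is $z_j$, the only contact of the real axis is $0$, and every contour surrounds an equilibrium. Finally, if $G$ contained two equilibria, strict concavity would make the normal component negative at both ends of the chord through them, a contradiction.
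\end{proof}

As $h$ is a concave function of $z$, we have
\[
\delta(z,w):=h(z)+\nabla h(z)\cdot(w-z)-h(w)\ge0\qquad(z\ne0).
\]
The inequality is strict when $w$ is not on the ray through $z$.

\begin{lemma}\label{mean}
Let a contour $\gamma$ surround $z_j$. If $\gamma$ is a periodic orbit, then $\oint_\gamma(h-h_j)\,dt<0$. If $\gamma$ is a loop, then $j=0$.
\end{lemma}

\begin{proof}
Put $c=\mu/(pr_j^p)$ and $L=x+c$. Since $c\nabla h(z_j)=(h_j,-a)$, we have $c\nabla h(z_j)\cdot(z-z_j)=h_jx-ay+\mu$. Thus
\[
\dot L=(h-h_j)L+c\,\delta(z_j,z),\qquad L(z_j)=\frac{c\det X'(z_j)}{h_j^2+a^2}.
\]
The point $z_j$ is not a saddle, so $L(z_j)\ge0$ and $L>0$ at some regular point $z(0)$ of $\gamma$. Then $L(t)\ge L(0)\exp\int_0^t(h-h_j)$ for $t\ge0$. On a periodic orbit this gives $L>0$ throughout, and $\oint(h-h_j)\,dt=-c\oint\delta/L\,dt<0$. On a loop $h\to h_1$ and $L$ is bounded. Hence $h_1\le h_j$, which forces $j=0$.
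\end{proof}

\begin{lemma}\label{pos}
Suppose that there are three equilibria and that a contour $\gamma$ surrounds $z_0$. Then $\gamma$ lies in $y>0$, it runs counterclockwise, and $r<r_1$ on $\gamma\setminus\{z_1\}$. Moreover $r_1>r_*$ and $\mu>r_*h_*$.
\end{lemma}

\begin{proof}
By Lemma~\ref{conv}(iii), $\overline G$ lies in the sector $\theta_2<\theta<\pi$. There the circle $r=r_2$ is crossed only inwards, since $\dot r=\mu(\cos\theta-\cos\theta_2)$ on it. A periodic orbit has a point with $r<r_0$, and a loop issues from $z_1$. In both cases $r<r_2$ on $\gamma$.

Suppose that the maximum of $r$ on $\gamma$ is attained at a regular point. There $\dot r=0$ and $\ddot r=-\mu\dot\theta\sin\theta\le0$, so $\dot\theta>0$. By (\ref{polar}), $\mu\cos\theta=-rh$ and $0<\mu\sin\theta<ar$. Hence $\mu^2<\Lambda(r)$, which together with $r<r_2$ gives $r<r_1$.

The orientation follows from $\dot\theta=a(1-r_0/r)$ on the ray through $z_0$. Green's formula gives $\iint_GD=0$, so $\gamma$ has points on both sides of the circle $r=r_*$. Therefore $r_1>r_*$. Also $\dot r\le0$ at some point of $\gamma$ on this circle, whence $\mu>r_*h_*$.
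\end{proof}

The next lemma is independent of system (\ref{aw}).

\begin{lemma}\label{lien}
Let $f,g$ be analytic on an open interval $I\ni0$, with $f'(0)>0$ and $sf(s)>0$ for $s\ne0$. Assume one of the following conditions.
\begin{itemize}
\item[(A)] $(g/f)'<\frac29f$ on $I\setminus\{0\}$.
\item[(B)] For some negative $s_0\in I$ we have $(s-s_0)g(s)>0$ for $s\ne s_0$, and $(g/f)'<0$ on $I\setminus[s_0,0]$.
\end{itemize}
Then $\oint f\,dt>0$ along every periodic orbit of $\ddot s+f(s)\dot s+g(s)=0$.
\end{lemma}

\begin{proof}
In the plane $(s,P)$, $P=\dot s$, the orbit consists of two graphs $P_+>0>P_-$ over an interval $(s_-,s_+)$ and of two turning points, at which $g(s_-)<0<g(s_+)$. Put
\[
W=P_+-P_-,\qquad J=P_+^2-P_-^2,\qquad \Pi=-P_+P_-=\tfrac14\left(W^2-J^2/W^2\right).
\]
From $P_\pm'=-f-g/P_\pm$ we obtain
\begin{equation}\label{WJ}
J'=-2fW,\qquad W'=-gW/\Pi .
\end{equation}
Since $J(s_\pm)=0$, we have $s_-<0<s_+$. The function $J$ increases up to $s=0$ and decreases afterwards. In particular $J>0$ on $(s_-,s_+)$.

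Assume (A). Let $F(s)=\int_0^sf\ge0$ and consider the analytic functions
\[
Q=P^2+\tfrac43FP+2Fg/f,\qquad \eta=2F\left(\tfrac29f-(g/f)'\right).
\]
Then $\eta>0$ for $s\ne0$, and differentiation along the orbit gives
\begin{equation}\label{Qdot}
\dot Q=-\tfrac23fQ-\eta P .
\end{equation}
At both turning points $Q=2Fg/f>0$. The product $Q\exp(\frac23\int f\,dt)$ decreases along the upper arc and increases along the lower one. Hence $Q>0$ on the whole orbit. The values $Q_\pm$ of $Q$ on the two arcs satisfy $Q_+-Q_-=J+\frac43FW>0$. Dividing (\ref{Qdot}) by $Q$ and integrating, we get
\[
\frac23\oint f\,dt=\int_{s_-}^{s_+}\eta\left(\frac1{Q_-}-\frac1{Q_+}\right)ds>0 .
\]

Assume (B). Take $J\in[0,J_*]$, where $J_*=J(0)$, as the coordinate on $[s_-,0]$ and on $[0,s_+]$. We mark functions on these two intervals by the subscripts $L$ and $R$. With $\kappa=g/f$, formulas (\ref{WJ}) give
\[
\frac{dW}{dJ}=\frac{\kappa}{2\Pi},\qquad
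\oint f\,dt=\int_{s_-}^{s_+}\frac{fW}{\Pi}\,ds=\frac12\int_0^{J_*}\left(\frac1{\Pi_R}-\frac1{\Pi_L}\right)dJ .
\]
For fixed $J$ the quantity $\Pi$ increases with $W$. The difference $d=W_L-W_R$ vanishes at $J=0$, and it is positive just below $J_*$ because $W'<0$ near $s=0$. So it suffices to prove that $d\ge0$.

The function $\kappa_R$ is positive and increasing in $J$. The function $\kappa_L$ decreases as long as it is positive, and is nonpositive afterwards. Thus there is $J_1\in[0,J_*)$ such that $\kappa_L>\kappa_R$ on $(0,J_1)$ and $\kappa_L<\kappa_R$ on $(J_1,J_*)$. On the second interval $d=0$ implies $d'<0$, so $d$ can have no last zero there and is positive. On the first interval $d\le0$ implies $d'>0$, so a negative value of $d$ would contradict $d(0)=0$.
\end{proof}

\begin{lemma}\label{p1}
Let $p=1$ and $\mu<\mu_H$. Then $\chi(\gamma)<0$ for every periodic orbit $\gamma$ around $z_0$.
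\end{lemma}

\begin{proof}
Suppose first that $0\in\overline G$, and put $Q=(z-z_0)\wedge X$ and $N=z\wedge X$. By convexity, $Q\ne0$ and $N/Q\ge0$ on $\gamma$. For $z\ne0$ we have
\[
X'(z)(z-z_0)=X(z)+(h-h_0)(z-z_0)-\delta(z,z_0)\,z .
\]
Using the identity $Av\wedge w+v\wedge Aw=({\rm tr}\,A)\,v\wedge w$, we find
\[
\dot Q=(D+h_0-h)Q+\delta(z,z_0)N .
\]
Dividing by $Q$ and integrating gives $\chi(\gamma)\le\oint(h-h_0)\,dt$, which is negative by Lemma~\ref{mean}.

If $0\notin\overline G$, then $\gamma$ lies in $y>0$. In the coordinates $k=-ax/y$, $v=a\mu/y$ the system reads
\[
\dot k=a^2+k^2-v,\qquad \dot v=(k-1)v+\mu\sqrt{a^2+k^2}.
\]
Eliminating $v$ and putting $s=\frac13-k$, we arrive at
\[
\ddot s+3s\dot s+g(s)=0,\qquad g=(1-k)(a^2+k^2)-\mu\sqrt{a^2+k^2}.
\]
The polynomial $(1-k)(a^2+k^2)-s^3$ is affine in $s$. Hence $\psi=g-s^3$ is concave, and $\psi(0)=\sqrt{n_*}\,(\mu_H-\mu)>0$. With $f=3s$ we obtain
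\[
(g/f)'-\tfrac29f=\frac{s\psi'-\psi}{3s^2}\le-\frac{\psi(0)}{3s^2}<0 .
\]
By Lemma~\ref{lien}(A), $\chi(\gamma)=-\oint f\,dt<0$.
\end{proof}

\begin{lemma}\label{p2}
Let $p=2$ and $\mu<\mu_H$. Then $\chi(\gamma)<0$ for every periodic orbit $\gamma$ around $z_0$.
\end{lemma}

\begin{proof}
Given an equilibrium $z_j$, put $z=z_j(1+w)$, $w=\xi+i\eta$ and $b=r_j^2=1-h_j$. Then
\begin{equation}\label{w}
\dot w=(h_j+ia)w-b\,(2\xi+|w|^2)(1+w).
\end{equation}
The values of $h$ at the equilibria are the real roots of
\[
(1-k)(k^2+a^2)-\mu^2=(h_j-k)\,q_j(k),\qquad q_j(k)=k^2-bk+a^2-bh_j .
\]
Since $\mu<\mu_H$, the root $h_0>\frac12$ is simple and all other real roots are less than $\frac12$.

\smallskip
\emph{Case 1: there are at most two equilibria.} Then $q_0\ge0$ on $\mathbb R$. Take $j=0$, and write $w=e^{i\varphi}/R$, $c=\cos\varphi$, $\sigma=\sin\varphi$ and $\omega=a+2b\sigma c$. Equation (\ref{w}) gives $\dot\varphi=(\omega R+b\sigma)/R$ and
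\begin{equation}\label{abel}
\frac{dR}{d\varphi}=H(\varphi,R):=\frac{b(1+cR)(1+2cR)-h_0R^2}{\omega R+b\sigma}.
\end{equation}
By convexity $\dot\varphi\ne0$ on $\gamma$, and $\dot\varphi=a>0$ where $\sigma=0$. So $\gamma$ is a positive $2\pi$--periodic solution $R_1$ of (\ref{abel}) with $Y_1:=\omega R_1+b\sigma>0$.

Since $H(\varphi+\pi,-R)=-H(\varphi,R)$, the function $R_2(\varphi)=-R_1(\varphi+\pi)$ is a second periodic solution, with the same multiplier and with $Y_2:=\omega R_2+b\sigma<0$. From $Y_1-Y_2=\omega(R_1-R_2)$ we see that $\omega>0$. Polynomial division shows that $H$ is the sum of a function affine in $R$ and of
\[
\frac{b\,S}{\omega^2(\omega R+b\sigma)},\qquad S=a^2c^2+ab\sigma c+(a^2-bh_0)\sigma^2=\sigma^2q_0(-a\cot\varphi).
\]
Here $S\ge0$ and $S\not\equiv0$. The quotient $(H(\varphi,R_1)-H(\varphi,R_2))/(R_1-R_2)$ is the derivative of $\log(R_1-R_2)$, so its integral over a period is zero. Therefore
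\begin{align*}
2\chi(\gamma)&=\int_0^{2\pi}\left(H_R(\varphi,R_1)+H_R(\varphi,R_2)-2\,\frac{H(\varphi,R_1)-H(\varphi,R_2)}{R_1-R_2}\right)d\varphi\\
&=-\int_0^{2\pi}\frac{bS}{\omega}\left(\frac1{Y_1}-\frac1{Y_2}\right)^2d\varphi<0 .
\end{align*}

\emph{Case 2: there are three equilibria.} Take $j=2$, so that $q:=q_2=(k-h_0)(k-h_1)$. The line $\eta=0$ passes through $0$ and $z_2$ and thus misses $\overline G$. For $l=0,1$ the point $z_l$ corresponds to $w=(h_l-h_2)(-h_l+ia)/(h_l^2+a^2)$. Hence $\overline G$ lies in $\eta>0$. In this half--plane we use the coordinates $k=-a\xi/\eta$ and $Y=a/(b\eta)$, and $k=h_l$ at $z_l$. Put
\[
n=k^2+a^2,\qquad B=2bk-n=b(k-h_2)-q .
\]
Equation (\ref{w}) becomes
\begin{equation}\label{kY}
\dot k=\frac nY-B,\qquad \dot Y=(k-h_2)Y-2k+\frac{n}{bY}.
\end{equation}
As $B(h_0),B(h_1)>0$, we have $B=(k-k_-)(k_+-k)$ with $k_-<h_1<h_0<k_+$. The contacts of the line through $z_1$ and $z_2$ are these two points, so this line misses $\overline G$. The ray $k=k_+$ is crossed in one direction only, so it misses $\gamma$. Thus $h_1<k<k_+$ on $\gamma$.

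Introduce a new time by $d\tau=(n/Y)\,dt$, and let $P=dk/d\tau=1-BY/n$. From (\ref{kY}),
\[
\frac{dP}{d\tau}=-\frac{k-h_2}{B}(1-P)^2+\frac{2k}{n}(1-P)-\frac{B}{bn}-\left(\frac{B'}B-\frac{2k}n\right)P(1-P).
\]
Collecting powers of $P$ and using $b+h_2=1$, we get
\[
\frac{dP}{d\tau}+eP^2+fP+\frac{q}{bB}=0,\qquad f=\frac{2-4k}{B},\quad e=\frac{2k}n+\frac{k-h_2}B-\frac{B'}B .
\]
Let $m(k)=\exp\int_{1/2}^ke$ and $s=-\int_{1/2}^km$. Then $s_{\tau\tau}+fs_\tau+g=0$ with $g=-mq/(bB)$. The sign conditions of Lemma~\ref{lien}(B) hold, with $s_0$ corresponding to $k=h_0$.

On $(h_1,\frac12)\cup(h_0,k_+)$ the function $g/f=mq/(4b(k-\frac12))$ is positive, and
\[
\frac{d}{dk}\log\frac gf=\frac{2k}n+\frac{k-h_2}B+\frac1{k_+-k}
+\left(\frac1{k-h_1}-\frac1{k-k_-}\right)+\frac{h_0-\frac12}{(k-h_0)(k-\frac12)} .
\]
Each of the five terms is positive; for the first one note that $2bk=B+n>0$. So $g/f$ decreases with $s$ on these intervals, and Lemma~\ref{lien}(B) gives $\chi(\gamma)=-\oint f\,d\tau<0$.
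\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $\gamma$ be a periodic orbit and $z_j$ the equilibrium inside it. Its index is one, so it is not a saddle. Nor is $r_j$ a local extremum of $\Lambda$, since otherwise a small change of $\mu$ would remove all equilibria from $\overline G$. Thus $\Lambda$ increases near $r_j$.

If $r_j\ge r_*$, then $\chi(\gamma)<0$ by Lemma~\ref{mean}. Let $r_j<r_*$. Since (\ref{det}) decreases on $(0,r_*]$, we have $j=0$ and $\Lambda'(r_0)>0$. If $\mu\ge\mu_H$ held, there would be three equilibria with $r_1\le r_*$, contrary to Lemma~\ref{pos}. Hence $\mu<\mu_H$, and $\chi(\gamma)<0$ by Lemmas~\ref{p1} and \ref{p2}.

So all periodic orbits are hyperbolic and attracting. Two of them cannot surround the same equilibrium, because a nonperiodic orbit between them would have a periodic orbit as its $\alpha$--limit set. For the same reason no periodic orbit surrounds a sink. This rules out the case $r_j\ge r_*$, since after a small increase of $\mu$ the orbit $\gamma$ would persist and surround a sink. Statements (a) and (b) are proved.

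In (c) the only equilibrium is a source, and $\dot r<0$ for large $r$. The Poincar\'e--Bendixson theorem completes the proof.
\end{proof}

Apart from an arc of the fold curve $\mu=\mu_-(a)$, Theorem~\ref{th1} leaves the existence of the periodic orbit undecided only in
\[
U=\{(a,\mu):\ 0<a<a_c,\ \mu_-(a)<\mu<\mu_H(a)\}.
\]
This is the set where $r_0<r_*<r_1<r_2$. We call \emph{leaves} the maximal integral curves in $U$, oriented by increasing $a$, of the equation
\begin{equation}\label{leaf}
\frac{d\mu}{da}=\frac{2\vartheta a\mu}{n_*},\qquad
\vartheta=\frac34\ \ (p=2),\qquad \vartheta=\frac{2+3r_1}{4+3r_1}\ \ (p=1).
\end{equation}
For $p=2$ the leaves are given by $\mu=C(1+4a^2)^{3/4}$. Let $\Sigma$ be the set of parameters for which a hyperbolic saddle has a homoclinic loop.

\begin{theorem}\label{th2}
\begin{itemize}
\item[(a)] For $p\in\{1,2\}$ the set $\Sigma$ is a smooth one--dimensional submanifold of $U$, closed in $U$ and transversal to the leaves. It meets each leaf at most once. On a leaf which meets $\Sigma$, the periodic orbit exists exactly after the meeting point. On any other leaf it exists everywhere or nowhere.
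\item[(b)] Let $p=2$. There is $C_S\in(0,12^{-1/2})$ such that a leaf meets $\Sigma$ if and only if $C_S<C<2^{-7/4}$, and the other leaves carry no periodic orbit. The set $\Sigma$ is a single arc, which joins the Bogdanov--Takens point $(\frac12,\frac12)$ to a point of the curve $\mu=\mu_-(a)$.
\end{itemize}
\end{theorem}

The proof requires three more lemmas.

\begin{lemma}\label{hopf}
Let $a>h_*$ and $\mu=\mu_H(a)$. Then $r_0=r_*$ and $z_0$ is asymptotically stable. A periodic orbit exists for all nearby parameters with $\mu<\mu_H$.
\end{lemma}

\begin{proof}
At $r_*$ the function (\ref{det}) equals $a^2-h_*^2>0$. So $r_0=r_*$ and the eigenvalues at $z_0$ are purely imaginary. For nearby parameters the return map is defined on a segment of fixed length issuing from $z_0$. By Theorem~\ref{th1}(b) it has no fixed point other than $z_0$ when $\mu\ge\mu_H$. For $\mu>\mu_H$ the point $z_0$ is a sink, so the map moves all other points towards $z_0$. By continuity the same holds for $\mu=\mu_H$. The far end of the segment still moves inwards when $\mu$ is slightly below $\mu_H$, while $z_0$ is then a source. This yields a periodic orbit.
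\end{proof}

\begin{lemma}\label{comp}
Let $\gamma_n$ be contours for parameters tending to a point at which there are three equilibria and $z_0$ is a source. Then a subsequence converges in the Hausdorff metric to a contour around $z_0$.
\end{lemma}

\begin{proof}
The convex sets $\overline G_n$ lie in $r\le r_1$ by Lemma~\ref{pos}. They contain a fixed neighborhood of the source, because no contour enters its region of repulsion. By Blaschke's selection theorem a subsequence converges to a convex body. The boundary of this body is an invariant Jordan curve containing no equilibrium except possibly $z_1$. Hence it is a periodic orbit or a loop.
\end{proof}

Let $z(t)$ be a loop for some $(a,\mu)\in U$. It is convex, runs counterclockwise, lies in $y>0$, and $D(z_1)<0$. We use the Andronov--Leontovich theorem and Melnikov's formula \cite[Ch.~6]{Kuz} in the following form. The loop attracts the nearby orbits inside it. Let $\Delta(a,\mu)$ be the signed distance between the separatrices on a transversal, positive when the unstable one passes outside the stable one. Then $\Delta$ is smooth. For nearby parameters a fixed neighborhood of the loop contains a periodic orbit if and only if $\Delta<0$, and the loop persists if $\Delta=0$. After multiplying $\Delta$ by a positive constant, we have
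\[
\Delta_a=\int_{\mathbb R}E\,(iz\wedge X)\,dt=-\int_{\mathbb R}E\,r\dot r\,dt,\qquad
\Delta_\mu=\int_{\mathbb R}E\,(1\wedge X)\,dt=\int_{\mathbb R}E\,\dot y\,dt,
\]
where $E(t)=\exp(-\int_0^tD)$.

The product $E(t)|z(t)-z_1|$ decays exponentially as $t\to\pm\infty$. For a function $\phi$ smooth near the loop we may therefore define
\[
\la\phi\ra=\int_{\mathbb R}E\left(\phi-\frac{\phi(z_1)}{D(z_1)}D\right)dt .
\]
This functional is linear and $\la D\ra=0$. Moreover $\la1\ra>0$, since $D>D(z_1)$ along the loop by Lemma~\ref{pos}.

\begin{lemma}\label{mel}
Let $\beta=\mu^2/\mu_H^2<1$. Then
\begin{equation}\label{M}
\Delta_a=-\tfrac12\la Dr^2\ra,\qquad
\Delta_\mu=\frac{p(p+2)\,n_*}{2(p+1)\,a\mu}\,\la\beta r_*^{p+2}-r^{p+2}\ra ,
\end{equation}
and the derivative of $\Delta$ along the leaf is negative.
\end{lemma}

\begin{proof}
Integration by parts, applied to $\phi-\phi(z_1)$, gives $\la\dot\phi\ra=\la D\phi\ra$ for every $\phi$. Taking $\phi=r^2/2$ we obtain the first formula. Since $r\dot r=r^2h+\mu x$, we also obtain
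\[
\mu\la x\ra=\la r^2(D/2-h)\ra=-\tfrac p2\la r^{p+2}\ra .
\]
For $\phi=r\dot r$ we have $\dot\phi=D\phi+\mu\dot x$. Hence $\la\dot x\ra=0$, and so $\la Dx\ra=0$. Substitute $h=h_*+D/(p+2)$ into $\dot x=hx-ay+\mu$ and $\dot y=hy+ax$. Using $\la Dy\ra=\la\dot y\ra$, we find
\[
\la h_*x-ay+\mu\ra=0,\qquad
\frac{p+1}{p+2}\la\dot y\ra=\la h_*y+ax\ra=\frac1a\la n_*x+\mu h_*\ra .
\]
As $\mu^2h_*/n_*=\frac p2\beta r_*^{p+2}$, the second formula follows.

By (\ref{leaf}) and (\ref{M}), the derivative along the leaf is $\la\Theta\ra$, where
\[
\Theta=\frac{p+2}2r^{p+2}-r^2+\vartheta\,\frac{p(p+2)}{p+1}\left(\beta r_*^{p+2}-r^{p+2}\right).
\]
For $p=2$ this equals $D/4-(1-\beta)/2$, so $\la\Theta\ra<0$. For $p=1$ the choice of $\vartheta$ gives $\frac32(1-\vartheta)=1/(r_1+2r_*)$. Comparing the two leading coefficients and the values at $r_*$, we see that
\[
\Theta=\frac{(r-r_*)^2(r-r_1)}{r_1+2r_*}-\frac49\vartheta(1-\beta)+{\rm const}\cdot D .
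\]
The first term vanishes at $z_1$ and is nonpositive on the loop. Again $\la\Theta\ra<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
(a) By Lemmas~\ref{mean} and \ref{pos}, any loop surrounds $z_0$ and has $D(z_1)<0$, so it attracts from inside. It cannot enclose an attracting equilibrium or a periodic orbit, since a nonattracting periodic orbit would lie in between. In view of Lemma~\ref{hopf} this gives $r_0<r_*$, that is, $\Sigma\subset U$. It also shows that there is no periodic orbit at points of $\Sigma$.

By Lemma~\ref{mel} a periodic orbit exists just after each point of $\Sigma$ on its leaf. The parameters with a periodic orbit form an open set, by hyperbolicity. At a boundary point of this set in $U$ there is a loop, by Lemma~\ref{comp}. Periodic orbits cannot converge to a loop as $a$ increases along a leaf, since $\Delta>0$ just before the loop. Hence on each leaf the parameters with a periodic orbit form a final segment, possibly empty. If this segment has an initial point in $U$, that point is the only point of $\Sigma$ on the leaf. Otherwise the leaf misses $\Sigma$.

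Smoothness and transversality now follow from the implicit function theorem applied to $\Delta$. Closedness follows from Lemma~\ref{comp}, since a limit of loops contains $z_1$.

(b) Put $d_j=|r_j^2-\frac12|$. Evaluating $\Lambda-\mu^2=\prod_j(r^2-r_j^2)$ at $r_*$, we get in $U$
\begin{equation}\label{ddd}
\tfrac12n_*(1-\beta)=d_0d_1d_2 .
\end{equation}
The lower side of $U$ is the fold $a^2=2h-3h^2$, $\mu^2=2h(1-h)^2$, where $h=h_1=h_2\in(0,\frac14)$ and $d_0=\frac12-2h$. Differentiation shows that along it
\begin{equation}\label{fold}
\frac{d\log\mu}{d\log C}=\frac{2n_*}{d_0},
\end{equation}
and that $C$ increases with $a$ from $0$ to $12^{-1/2}$. Along the upper side $\mu=\mu_H$, the quantity $C=8^{-1/2}(1+4a^2)^{-1/4}$ decreases from $8^{-1/2}$ to $12^{-1/2}$, and it equals $2^{-7/4}$ at $a=\frac12$. So there is one leaf for each $C\in(0,8^{-1/2})$. It starts at $(0,C)$ and ends on the lower or the upper side.

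By Lemma~\ref{pos}, a contour in $U$ requires
\begin{equation}\label{low}
\mu>r_*h_*=8^{-1/2},
\end{equation}
which fails near the start of every leaf. Therefore the set $\mathcal O$ of values of $C$ whose leaf carries a periodic orbit is also the set of those whose leaf meets $\Sigma$. It is open and bounded away from $0$, and $\Sigma$ is a smooth graph $\mu=\mu_\Sigma(C)$ over it.

Lemma~\ref{hopf} gives $[12^{-1/2},2^{-7/4})\subset\mathcal O$. A leaf with $C>2^{-7/4}$ ends at a point with three equilibria and $r_1=r_*$. A periodic orbit on such a leaf would persist up to the end, and Lemma~\ref{comp} would give a contour there, contrary to Lemma~\ref{pos}. As $\mathcal O$ is open, $\mathcal O\subset(0,2^{-7/4})$.

It remains to prove that $\mathcal O$ is an interval. Let $K=\la(r^2-\frac12)^2\ra$. Since $\la r^2-\frac12\ra=0$, formulas (\ref{M}) read
\[
\Delta_a=2K,\qquad \Delta_\mu=-\frac{n_*}{3a\mu}\bigl(4K+(1-\beta)\la1\ra\bigr),
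\]
and $K+d_1^2\la1\ra=\la(r^2-r_1^2)^2\ra>0$. We have $\frac{3a}{2n_*}\,da=d\log\mu-d\log C$, and $d\Delta=0$ along $\Sigma$. With (\ref{ddd}) this gives
\begin{equation}\label{slope}
\frac{d\log\mu_\Sigma}{d\log C}=\frac{-4K}{(1-\beta)\la1\ra}<\frac{4d_1^2}{1-\beta}=\frac{2n_*d_1}{d_0d_2}<\frac{2n_*}{d_0}.
\end{equation}
Along a leaf $d\log\mu^2/da=3a/n_*$, which exceeds $\partial_a\log\Lambda(r_0)=2a/(h_0^2+a^2)$. Hence $r_0$, and with it $n_*/d_0$, increases along each leaf.

For $C<12^{-1/2}$ let $\mu_f(C)$ be the value of $\mu$ at the end of the leaf. By (\ref{fold}) and (\ref{slope}), the ratio $\mu_f/\mu_\Sigma>1$ increases with $C$. Suppose that a component of $\mathcal O$ had a right endpoint $C_1<12^{-1/2}$. As $C\uparrow C_1$, the points of $\Sigma$ would stay away from the fold, and by (\ref{low}) away from $a=0$. They would accumulate in $U$, which gives $C_1\in\mathcal O$, a contradiction.

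Thus $\mathcal O=(C_S,2^{-7/4})$. As $C$ tends to either end of this interval, $\Sigma$ can accumulate neither in $U$ nor at $a=0$. So it converges to the end of the corresponding leaf.
\end{proof}

\begin{remark}
Off the folds $\mu=\mu_\pm(a)$ and their cusp, the Hopf curve $\mu=\mu_H(a)$, $a\ge h_*$, and the curve $\Sigma$, all equilibria and periodic orbits of (\ref{aw}) are hyperbolic and there is no saddle connection. For $p=2$ this shows that no curve is missing from the diagram of \cite{HR,GH}. For $p=1$ we have not proved that $\Sigma$ is connected. The reductions in Lemmas~\ref{p1} and \ref{p2} are special to the two exponents, and we make no claim for other values of $p$.
\end{remark}

\section{Application to the classical and nonsmooth van der Pol oscillators}

Let $\Phi(u)=|u|^pu/(p+1)-u$. Equation (\ref{vp}) is equivalent to the Li\'enard system
\begin{equation}\label{lie}
\dot u=w-\eps(\Phi(u)+\lambda\cos t),\qquad \dot w=-(1+a\eps)u .
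\end{equation}
As noted in \cite{BLM}, variables of this kind give a smooth right hand side even for $p=1$. Here it is $C^1$ with a locally Lipschitz derivative. The substitution $u-iw=-A_pze^{it}$ turns (\ref{lie}) into
\begin{equation}\label{st}
\dot z=\frac{\eps}{A_p}e^{-it}\bigl(\Phi(u)-iau+\lambda\cos t\bigr),\qquad u=-A_p{\rm Re}(ze^{it}).
\end{equation}
The mean values of $|\cos t|^3$ and $\cos^4t$ are $4/(3\pi)$ and $3/8$. Hence the mean value of the right hand side of (\ref{st}) is $\frac\eps2X(z)$, with $\mu=\lambda/A_p$.

To describe all solutions we need a bound which is uniform in $\eps$.

\begin{proposition}\label{diss}
For given $a$ and $\lambda$ there is a disc such that, for all small $\eps>0$, every solution of (\ref{lie}) exists for $t\ge0$ and eventually stays in this disc.
\end{proposition}

We postpone the proof to the appendix.

\begin{theorem}\label{th3}
Let $p\in\{1,2\}$, $a\ne0$ and $\mu=\lambda/A_p>0$. Assume that the equilibria of (\ref{aw}) are hyperbolic and that $(|a|,\mu)\notin\Sigma$. Then the following hold for all sufficiently small $\eps>0$.
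\begin{itemize}
\item[(a)] Equation (\ref{vp}) has one $2\pi$--periodic solution for each equilibrium of (\ref{aw}), of the same stability type, and no others.
\item[(b)] If (\ref{aw}) has no periodic orbit, then every solution of (\ref{vp}) converges to one of these solutions.
\item[(c)] Otherwise (\ref{vp}) has an attracting invariant torus in the extended phase space. Every solution converges to this torus or to one of the solutions in (a).
\end{itemize}
\end{theorem}

\begin{proof}
Fix a closed disc $\Omega$ centered at $0$ in the $z$--plane, so large that $X$ points inwards on its boundary and all solutions eventually stay in it. Let $\mathcal P_\eps$ be the Poincar\'e map of (\ref{st}), and put $m=\lfloor1/(\pi\eps)\rfloor$. Apply the averaging theorem on time intervals of order $1/\eps$ \cite{SVM} to (\ref{st}) together with its variational equation; this system is locally Lipschitz. It follows that $\mathcal P_\eps^m$ tends in $C^1(\Omega)$ to the time--one map of $X$ as $\eps\to0$.

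Let $K_1,\dots,K_l$ be the equilibria and, if it exists, the periodic orbit of $X$. By Theorem~\ref{th1} and our assumptions they are hyperbolic, and they are the only $\alpha$-- and $\omega$--limit sets in $\Omega$. There is at most one saddle and it has no loop, so no cycle of connections exists among the $K_i$. Hence their union is the chain recurrent set of the flow in $\Omega$, and of its time--one map.

A compact normally hyperbolic invariant manifold persists under $C^1$--small perturbations of the map. It keeps its type and remains the maximal invariant set in a fixed neighborhood \cite[Theorem~4.1]{HPS}. This gives invariant sets $K_i^\eps$ of $\mathcal P_\eps^m$, which are points or an attracting $C^1$ closed curve. The map $\mathcal P_\eps$ commutes with $\mathcal P_\eps^m$ and is close to the identity. By maximality it preserves each $K_i^\eps$.

The chain recurrent set depends upper semicontinuously on the map \cite{Con}. So for small $\eps$ every $\omega$--limit set of $\mathcal P_\eps^m$ lies in one of the above neighborhoods, and therefore in one $K_i^\eps$. Finally, $\mathcal P_\eps(z)-z=\pi\eps X(z)+o(\eps)$ uniformly on $\Omega$, so the closed curve contains no fixed point of $\mathcal P_\eps$.
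\end{proof}

We conclude by comparing the two oscillators in the original parameters. Put $\lambda_H=A_p\mu_H$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c}
 & nonsmooth, $p=1$ & classical, $p=2$\\ \hline
threshold $\lambda_H(a)$ & $\frac\pi6\sqrt{1+9a^2}$ & $\sqrt{(1+4a^2)/2}$\\
detuning at the Bogdanov--Takens point & $1/3$ & $1/2$\\
detuning $a_c$ at the cusp & $1/\sqrt8$ & $1/\sqrt3$
\end{tabular}
\end{center}

Under the assumptions of Theorem~\ref{th3} there are three cases.
\begin{enumerate}
\item If $\lambda\ge\lambda_H$, entrainment is global: every solution converges to a $2\pi$--periodic one.
\item If $\lambda<\lambda_H$ and the resonance curve gives a single amplitude, then the only $2\pi$--periodic solution is a repeller, and all other solutions converge to one torus.
\item If $(|a|,\mu)\in U$, there is exactly one stable $2\pi$--periodic solution. It coexists with a torus precisely on the parts of the leaves described in Theorem~\ref{th2}. On the rest of $U$ entrainment is global.
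\end{enumerate}
In particular, neither oscillator has two different regimes of beats. The second case also shows that the statement in \cite[\S3]{BLM} (arXiv version), according to which a stable $2\pi$--periodic solution exists for all $a$ and $\lambda$, has to be restricted.

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{diss}]
Write $\Psi=\Phi(u)+\lambda\cos t$ and $\omega^2=1+a\eps$. Choose $K$ such that $u\Psi\ge u^2+4$ for $|u|\ge K$ and all $t$. Take an odd $C^1$ function $\sigma$ with $0\le\sigma'\le1$, $\sigma'=1$ on $[-K,K]$, and $\sigma'=0$ outside $[-K-1,K+1]$. Let $\eps\le\frac14$ be so small that $\frac12\le\omega^2\le2$ and $\eps|\Psi|\le2$ for $|u|\le K+1$. The function
\[
V=\tfrac12(\omega^2u^2+w^2)-\eps\sigma(u)w
\]
lies between $\frac18(u^2+w^2)$ and $2(u^2+w^2)$. Along solutions of (\ref{lie}),
\[
-\dot V/\eps=\omega^2u(\Psi-\sigma)+\sigma'(w^2-\eps\Psi w)\ge\omega^2(u\Psi-u^2)+\sigma'(w^2-2|w|).
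\]
For $|u|\ge K$ the right hand side is at least $2-1=1$. For $|u|\le K$ it is at least $w^2-2|w|$ minus a constant independent of $\eps$. Thus $\dot V\le-\eps$ outside a rectangle which does not depend on $\eps$. Every solution therefore enters a fixed sublevel set of $V$ containing this rectangle, and remains there.
\end{proof}

\end{document}
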